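\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SP}{\vspace{0.2cm}\par}

\begin{document}

\title[Non-crossing partitions on surfaces]{Bounding non-crossing partitions on surfaces\\ by a stack exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ru\'e, Sau and Thilikos proved that a surface with Euler characteristic $\chi$ and $\beta$ boundary components carries $O(n^{-3\chi/2+\beta-1}4^n)$ non-crossing partitions of $n$ boundary points. We give a short elementary proof. The surface is cut into disks, and one pass through these disks with a stack produces a Dyck path with $1-\chi$ marks under it. The ballot theorem then yields the bound, for every $n$ and with an explicit constant.
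\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A partition of $n$ points on the boundary of a disk is \emph{non-crossing} when its blocks can be drawn inside the disk without touching each other. Such partitions are counted by the Catalan numbers, which grow like $n^{-3/2}4^n$. This paper is about how much larger the count can be when the disk is replaced by another surface.

\SP
\paragraph{\textbf{Non-crossing partitions on surfaces.}}
Let $\Sigma$ be a compact connected surface, orientable or not, with Euler characteristic $\chi$ and with $\beta\geq1$ boundary circles, which are numbered and directed. Given integers $n_i\geq 0$ with $n_1+\dots+n_\beta=n\geq1$, place points $(i,1),\dots,(i,n_i)$ in this order along the $i$-th circle. A partition of these points is \emph{non-crossing on $\Sigma$} if its blocks lie in pairwise disjoint closed connected subsets of $\Sigma$. Let $\Pi_\Sigma(n)$ be the set of these partitions, taken over all choices of $n_1,\dots,n_\beta$. Throughout, we write
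$$b=1-\chi,\qquad \alpha=-\tfrac32\chi+\beta=\tfrac32(b-1)+\beta .$$
Motivated by dynamic programming on embedded graphs~\cite{RSTalgo}, Ru\'e, Sau and Thilikos~\cite[Theorem~4.5.1]{RST} proved that, for some $c(\Sigma)$ depending only on $\Sigma$,
\begin{equation}\label{eq:main}
|\Pi_\Sigma(n)|\leq\frac{c(\Sigma)}{\Gamma(\alpha)}\,n^{\alpha-1}\,4^n\left(1+O(n^{-1/2})\right).
\end{equation}

\SP
\paragraph{\textbf{Our results and techniques.}}
We give a new proof of~\eqref{eq:main}, in an explicit form valid for all $n$ (Theorem~\ref{thm:main}). We cut $\Sigma$ into disks along the borders of the blocks, and visit the disks while keeping their unmatched sides on a stack. The size of the stack traces a Dyck path. Almost every step leads to a new disk, and is determined by the path. Exactly $b$ steps lead back to a side on the stack, and each of them is specified by a point under the path and a sign. The area under the path is typically of order $n^{3/2}$, so the exponent in~\eqref{eq:main} can be read off:
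$$\underbrace{n^{-3/2}\,4^n}_{\text{the path}}\ \cdot\ \underbrace{(n^{3/2})^{b}}_{\text{the points under it}}\ \cdot\ \underbrace{n^{\beta-1}}_{\text{roots of circles }2,\dots,\beta}\ =\ n^{\alpha-1}4^n .$$
Apart from basic facts about cutting a surface, the only result we quote for this is the ballot theorem.

\SP
\paragraph{\textbf{Earlier work.}}
The proof in~\cite{RST} follows the method of schemes~\cite{BR,CMS}. It reduces the dual map to a finite scheme, computes generating functions for the trees attached to the scheme, shows that cubic schemes dominate, and applies singularity analysis. A double induction on the surface then disposes of the non-cellular drawings. None of these steps is needed here. For oriented surfaces, Do, He and Mathews~\cite{DHM}, building on~\cite{DKM}, obtain much finer information on the number of drawings, by means of pruning, recursions and quasi-polynomiality.

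The idea of recording the surplus edges of a graph as marks under the walk of a search is borrowed from the enumeration of connected graphs. See Gessel and Wang~\cite{GW}, Spencer~\cite{Spencer}, and Addario-Berry, Broutin and Goldschmidt~\cite{ABG}. The closest precedent is the depth-first exploration of maps with fixed surplus that Miermont and Sen~\cite{MS} use to study scaling limits. Replacing blocks by their borders is also a standard device, and the order of growth in Lemma~\ref{lem:area} is classical~\cite{Takacs}. Our contribution is to apply the search idea to partitions on surfaces, in a form where genus, orientability and empty boundary circles need no separate treatment.

\SP
\paragraph{\textbf{Outline of the paper.}}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:reduction} turns partitions into dissections, and Section~\ref{sec:bounds} counts these and completes the proof. Section~\ref{sec:constant} is a supplement, which shows that the value of $c(\Sigma)$ arising in~\cite{RST} can be kept as well.

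\section{Background and definitions}\label{sec:prelim}

\subsection{Surfaces and dissections}
An \emph{arc} is a simple path that meets the boundary of the surface exactly in its two ends. Cutting along an arc replaces it by two \emph{sides}, which we call \emph{twins}. The cut raises the Euler characteristic by one, and creates at most one new component. By the classification of surfaces (see~\cite{MT}), a compact connected surface with nonempty boundary is a disk with $1-\chi\geq0$ bands attached. So, unless it is a disk, it has a non-separating arc, which runs across a band.

A \emph{dissection} of $\Sigma$ is a family of $N\geq1$ disjoint arcs that cuts $\Sigma$ into disks, called \emph{cells}. By the above, there are
\begin{equation}\label{eq:euler}
\chi+N=N+1-b
\end{equation}
cells. The ends of the arcs divide $\partial\Sigma$ into $2N$ \emph{segments}, and sides alternate with segments around each cell. An arc is a \emph{loop} if its two sides lie on the same cell.

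A \emph{root} is a segment together with a direction, so there are $4N$ possible roots. Rooted dissections are considered up to homeomorphisms that preserve the family of arcs and the root. Let $d_b(N)$ be the number of rooted dissections with $N$ arcs, taken over all connected surfaces with Euler characteristic $1-b$.

\subsection{Dyck words}
For a word in the letters $\U$ and $\D$, the \emph{height} $h_t$ is the number of $\U$'s minus the number of $\D$'s among the first $t$ letters. Let $\W_m$ be the set of \emph{Dyck words} of length $2m$, that is, those with all $h_t\geq0$ and $h_{2m}=0$. There are $\frac1{m+1}\binom{2m}{m}$ of them. The \emph{area} of $w\in\W_m$ is $A(w)=h_1+\dots+h_{2m}$.

The \emph{ballot theorem}~\cite[Chapter~III]{Feller} states that, for $k\geq1$, exactly $\frac kM\binom{2M}{M+k}$ words of length $2M$ end at height $2k$ and have $h_t>0$ for all $t\geq1$.

\section{From non-crossing partitions to dissections}\label{sec:reduction}

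The following lemma shows that a partition can be read from a dissection with one root on each boundary circle.

\begin{lemma}\label{lem:reduction}
For every $n\geq 1$ we have $\displaystyle|\Pi_\Sigma(n)|\leq\sum_{N=n}^{n+b}(4N)^{\beta-1}\,d_b(N)$.
\end{lemma}

\begin{proof}
Take a partition in $\Pi_\Sigma(n)$. The disjoint compact connected sets that contain its blocks have disjoint connected open neighborhoods. Inside each neighborhood, join the points of the block by a polygonal tree that meets $\partial\Sigma$ only at these points. Thickening the trees gives disjoint \emph{black} disks, one for each block, which meet $\partial\Sigma$ in a short \emph{black interval} around each of the $n$ points. The rest of their boundaries consists of $n$ arcs.

Cut along these $n$ arcs. This leaves at most $n+1$ pieces: the black disks, and some \emph{white} pieces. As long as a white piece is not a disk, cut it along a non-separating arc, after sliding the ends of that arc into $\partial\Sigma$. Each such cut raises the Euler characteristic of the piece, so the process stops. We obtain a dissection with $N\geq n$ arcs and still at most $n+1$ cells, whence $N\leq n+b$ by~\eqref{eq:euler}. The added arcs are loops. The $n$ original arcs are not, as each lies between a black cell and a white one.

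On the $i$-th circle choose a root $\rho_i$, directed along the circle. It is the black interval around $(i,1)$ if $n_i>0$, and any segment otherwise. The dissection and the roots $\rho_1,\dots,\rho_\beta$ determine the partition, as follows. Ignore the loops. The circle containing $\rho_i$ then carries $2n_i$ ends of arcs. Starting from $\rho_i$, the intervals between these ends are alternately black and white, and the $j$-th black one contains $(i,j)$. Two points belong to the same block exactly when their intervals lie on the same cell.

There are at most $d_b(N)$ choices for the dissection rooted at $\rho_1$, and at most $4N$ choices for each of the other roots.
\end{proof}

\section{Upper bounds by exploration}\label{sec:bounds}

We encode dissections by marked Dyck words in Subsection~\ref{ss:explore}, count these words in Subsection~\ref{ss:area}, and deduce the theorem in Subsection~\ref{ss:final}.

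\subsection{Exploring a dissection}\label{ss:explore}

\begin{lemma}\label{lem:code}
For $N\geq1$ and $b\geq0$ we have $\displaystyle d_b(N)\leq\sum_{w\in\W_{N+b}}\frac{(2A(w))^b}{b!}$.
\end{lemma}

\begin{proof}
We explore a rooted dissection with a stack of sides. We write $\U$ whenever a side is put on the stack, and $\D$ whenever one is removed. After $t$ letters, the stack therefore has size $h_t$.

First \emph{enter} the cell that contains the root: orient its boundary in the direction of the root, and push all its sides in order, starting after the root. Then, until the stack is empty, repeat the following step. Remove the top side $s$, call its arc \emph{used}, and look at its twin $s'$.
\begin{enumerate}
\item[(a)] If the cell of $s'$ has not been entered, enter it. Orient its boundary so that $s$ and $s'$ run in opposite directions along their arc, and push its other sides in order, starting after $s'$.
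\item[(b)] Otherwise, remove $s'$ from the stack as well, and record a \emph{mark} $(t,j,\varepsilon)$. Here $t$ is the number of letters written before this step, $j\in\{1,\dots,h_t\}$ is the position of $s'$ in the stack, counted from the bottom, and the sign $\varepsilon$ tells whether $s$ and $s'$ run in the same direction.
\end{enumerate}
By induction, the following holds between steps: every used arc has both sides on entered cells, and the stack consists of those sides of entered cells whose arcs are unused. In particular, $s'$ is indeed on the stack in case~(b). When the stack is empty, no arc joins an entered cell to a cell not entered. Since the surface is connected, all cells have then been entered and all arcs used.

There are thus $N$ steps. By~\eqref{eq:euler}, $N-b$ of them are of type~(a), one for each cell but the first. So exactly $b$ are of type~(b), and the word $w$ that we have written lies in $\W_{N+b}$.

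The word and the marks allow us to replay the exploration, rebuilding the dissection as we go. The initial run of $\U$'s gives the number of sides of the root cell. Suppose that a step begins after $t$ letters. If there is a mark $(t,j,\varepsilon)$, the step reads $\D\D$, and we glue the top side to the $j$-th side of the stack in the way prescribed by $\varepsilon$. If not, the step reads $\D\U^{\ell}$ with $\ell\geq0$ maximal, because every step begins with $\D$. We then glue a new cell with $\ell+1$ sides to the top side, as prescribed in~(a). In both cases we know the new stack. At the end we have all the cells, all the gluings and the root.

Finally, for a given $w$, the marks form a $b$-element subset of a set of $2A(w)$ triples, and $\binom{2A(w)}{b}\leq(2A(w))^b/b!$.
\end{proof}

For example, cut an annulus into two cells by two arcs that join its boundary circles. The word is $\U\U\,\D\U\,\D\D$, with a single mark $(4,1,\varepsilon)$. The other choice of sign describes a M\"obius band.

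\subsection{The area of Dyck words}\label{ss:area}

\begin{lemma}\label{lem:area}
Let $m\geq1$, $b\geq0$ and $M=m+1$. Then
$$\sum_{w\in\W_m}\frac{(2A(w))^b}{b!}\leq 8^b\left(\frac{M^3}{b+1}\right)^{(b-1)/2}4^M .$$
\end{lemma}

\begin{proof}
For $b=0$ this follows from the standard bound $\binom{2m}{m}\leq4^m/\sqrt{m+1}$. Let $b\geq1$. By convexity, $A(w)^b\leq(2M)^{b-1}\sum_t h_t^b$, so it is enough to count the pairs $(w,t)$ with a given height $h_t=k-1$.

Write $w=xy$, where $x$ has length $t$. Let $\bar y$ be $y$ read backwards, with $\U$ and $\D$ exchanged. The word $\U x\U\bar y$ has length $2M$, has positive heights, and ends at height $2k$. It determines $(w,t)$, since the second inserted $\U$ is the last letter that starts from height $k$. By the ballot theorem there are at most $\frac kM\binom{2M}{M+k}$ such pairs. With $r=b+1$, we get
\begin{equation}\label{eq:ballot}
\sum_{w\in\W_m}A(w)^b\leq\frac{(2M)^{b-1}}{M}\sum_{k\geq1}k^{r}\binom{2M}{M+k}.
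\end{equation}
For $\lambda>0$ we have $k^r\leq r!\,\lambda^{-r}e^{\lambda k}$. By the binomial theorem and the inequality $\cosh u\leq e^{u^2/2}$,
$$\sum_{k=-M}^{M}e^{\lambda k}\binom{2M}{M+k}=\left(2\cosh\tfrac\lambda2\right)^{2M}\leq4^Me^{M\lambda^2/4}.$$
Taking $\lambda=\sqrt{r/M}$, the last sum in~\eqref{eq:ballot} is at most $r!\,(M/r)^{r/2}e^{r/4}4^M$. Multiplying~\eqref{eq:ballot} by $2^b/b!$ now gives the bound $2^{2b-1}e^{r/4}(M^3/r)^{(b-1)/2}4^M$, and $e^{r/4}\leq2^{b+1}$.
\end{proof}

\subsection{The bound for non-crossing partitions}\label{ss:final}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a compact connected surface with boundary. For every $n\geq1$,
$$|\Pi_\Sigma(n)|\leq K(\Sigma)\,(n+2b+1)^{\alpha-1}\,4^n,\qquad\text{where}\quad K(\Sigma)=\frac{2^{7b+2\beta+1}}{(b+1)^{(b-1)/2}}.$$
In particular, \eqref{eq:main} holds with $c(\Sigma)=\Gamma(\alpha)K(\Sigma)$.
\end{thm}

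\begin{proof}
Lemmas~\ref{lem:code} and~\ref{lem:area} give
\begin{equation}\label{eq:d}
d_b(N)\leq 8^b\left(\frac{(N+b+1)^3}{b+1}\right)^{(b-1)/2}4^{N+b+1}.
\end{equation}
Insert this in Lemma~\ref{lem:reduction}, and put $L=n+2b+1$. We may replace $N+b+1$ by $L$ inside the parentheses, since the exponent is non-negative when $b\geq1$, and the two numbers are equal when $b=0$. Summing a geometric series, we obtain
$$|\Pi_\Sigma(n)|\leq(4L)^{\beta-1}\,8^b\left(\frac{L^3}{b+1}\right)^{(b-1)/2}\frac43\,4^{L}\leq K(\Sigma)\,L^{\alpha-1}4^n .$$
Finally, $L^{\alpha-1}=n^{\alpha-1}(1+O(1/n))$. The number $\Gamma(\alpha)$ is finite and nonzero, because $\alpha=-1/2$ for the disk and $\alpha\geq1$ otherwise.
\end{proof}

\section{On the constant $c(\Sigma)$}\label{sec:constant}

The proof of~\eqref{eq:main} is complete. We add a comparison of constants, which is not needed for the theorem.

Let $p_\Sigma(n)$ be the number of dissections, with their $\beta$ roots, that can arise in Lemma~\ref{lem:reduction} without any added arc. After the black intervals are shrunk to points, these are the \emph{irreducible bipartite subdivisions} of~\cite{RST}. The constant produced by the argument in~\cite[Lemma~4.3.1]{RST} is the one for which $p_\Sigma(n)$ equals the right-hand side of~\eqref{eq:main}. The next proposition shows that the same constant, with the same error term, is also available from our encoding.

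\begin{prop}\label{prop:constant}
We have $|\Pi_\Sigma(n)|\leq p_\Sigma(n)+O\left(n^{\alpha-3/2}4^n\right)$.
\end{prop}

\begin{proof}
We must bound the contribution to Lemma~\ref{lem:reduction} of the dissections that have a loop. There are none if $b=0$, so let $b\geq1$.

Cut the surface along one loop, whose sides $s$ and $s'$ lie on a cell $P$. The result is connected and has Euler characteristic $1-(b-1)$. Draw a new arc $e$ across $P$, from $s$ to $s'$. Together with the other $N-1$ arcs it forms a dissection, which we root at the segment containing the old root. To undo the operation, erase $e$ and glue short boundary intervals around its two ends to each other, in one of two ways.

Hence at most $2N\,d_{b-1}(N)$ rooted dissections with $N$ arcs have a loop. By~\eqref{eq:d}, their total contribution is
$$O\left(n^{\beta-1}\cdot n\cdot n^{3(b-2)/2}\,4^n\right)=O\left(n^{\alpha-3/2}4^n\right).\qedhere$$
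\end{proof}

\SP
\paragraph{\textbf{Further research.}}
One partition may come from several dissections, so our argument, like that of~\cite{RST}, gives only an upper bound. The question of sharper lower bounds, raised in~\cite{RST}, is not addressed here. It would be interesting to choose a canonical dissection for each partition, and to describe the marked Dyck words that result.

\end{document}
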